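\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\mld}{mld}

\begin{document}

\title{Extension of sections via a threshold argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
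\maketitle

\section{Introduction}

This note gives a short proof of the extension theorem of Ein and Popa
\cite[Theorem A]{ep}, which refines results of Hacon--M$^c$Kernan \cite{hm1}
and Takayama \cite{takayama}. The proof uses log-resolutions and
Kawamata--Viehweg vanishing, and it dispenses with the inductive construction
of Siu \cite{siu} on which those papers rest. It yields the theorem in the
following form.

\begin{theoremalpha}\label{main}
Let $X$ be a normal complex projective variety, $\Delta$ an effective
$\QQ$-divisor with $[\Delta]=0$, and $S\not\subset\Supp(\Delta)$ a prime
divisor. Let $A$ be a big and nef $\QQ$-divisor with
$S\not\subseteq\BB_+(A)$, and let $M\sim_{\QQ}k(K_X+S+A+\Delta)$ be a Cartier
divisor, where $k$ is a positive integer. Suppose that:
\begin{itemize}
\item the pair $(X,S+\Delta)$ is plt;
\item the divisor $M$ is pseudo-effective;
\item no irreducible closed subset $W\subsetneq S$ with
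$\mld(\mu_W;X,S+\Delta)<1$ lies in $\BB_-(M)$.
\end{itemize}
Then for every $m\ge1$, restriction to $S$ gives a surjection
$$H^0(X,\OO_X(mM))\longrightarrow H^0(S,\OO_S(mM_S)).$$
\end{theoremalpha}

Here a subscript denotes restriction, and $\BB(D)$ is the stable base locus of
$D$. As in \cite{elmnp1}, $\BB_-(D)$ is the union of the loci $\BB(D+H)$ over
all ample $\QQ$-divisors $H$, and $\BB_+(D)=\BB(D-H)$ for $H$ ample and small.
The number $\mld(\mu_W;X,S+\Delta)$ is the infimum of the log-discrepancies of
the prime divisors over $X$ with center $W$. The pair is plt when all
exceptional divisors have positive log-discrepancy.

The statement in \cite{ep} is a special case of Theorem \ref{main}. There $S$
is normal and Cartier, the third condition is imposed on every $W\neq S$ that
meets $S$, and $\QQ$-linear equivalence is allowed only for smooth $X$. There
is also a fourth condition, on $\BB_-(M_S)$, which Ein and Popa observe to be
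redundant by inversion of adjunction. We use neither that condition nor
inversion of adjunction.

The theorem does not assume that $S\not\subseteq\BB_-(M)$. This is easiest to
appreciate when there is no boundary.

\begin{corollaryalpha}
Let $X$, $S$, $A$ and $M$ be as in the first two sentences of Theorem
\ref{main}, with $X$ and $S$ smooth and $\Delta=0$. If $M$ is
pseudo-effective, then all sections of all positive multiples of $M_S$ lift to
$X$. In particular, if one of them is non-zero, then $S\not\subseteq\BB(M)$.
\end{corollaryalpha}

\begin{proof}
Exceptional divisors have log-discrepancy at least $1$ with respect to
$(X,S)$. So the pair is plt and the third condition is empty.
\end{proof}

The direct proofs of such results known to us follow Siu's method, which was
made algebraic by Kawamata \cite{kawamata} and streamlined by P\u aun
\cite{paun1}; for analytic versions of the present statement see \cite{bp},
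\cite{pali} and \cite{paun2}. One first passes to a special model on which the
boundary components are separated. One then starts from a very positive
divisor and adds $K_X+S$ one copy at a time, lifting sections at each stage.
Since the intermediate divisors must be integral, the boundary is cut into
reduced pieces, and these are handled by adjoint ideals or by a perturbation.
The simplest version we know is that of Cascini--Lazi\'c \cite[\S3]{cl}, who
prove the related lifting theorem of \cite{hm2} from Kawamata--Viehweg
vanishing alone. They avoid asymptotic multiplier ideals, but keep the special
model and the induction with rounded divisors. Their theorem allows fixed
components along the boundary; on the other hand it takes $A$ ample, and
assumes that $S$ is not in the stable base locus of a slightly more positive
adjoint divisor.

Our proof has no special model, no chain of rounded divisors, and no adjoint
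or asymptotic ideals. We work on an arbitrary log-resolution, with a fixed klt
boundary. To a section $s$ we attach a single number $\tau(s)$, the least
proportion of an ample divisor that must be added for the powers of $s$ to
extend. If $\tau(s)>0$, the obstruction to lowering it is a single non-zero
ideal $\fra$, and vanishing shows that $\fra$ contains its own multiplier
ideal with an exponent less than $1$. By looking at a socle element, one sees
that every component of the zero set of $\fra$ is then a center of
log-discrepancy less than $1$. These are the centers excluded by the
hypothesis. Hence $\tau(s)=0$, and one more use of vanishing lifts $s$.

Several ingredients are borrowed. The lifting statement of \S3 is standard
(cf.\ \cite[\S4]{ep}, \cite[\S3]{cl}), and the final removal of the ample
divisor is Takayama's argument \cite{takayama}, also used in \cite{ep}.
Proving that a threshold is rational, and letting base ideals stabilize, are
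familiar from the rationality and basepoint-free theorems
\cite[Chapter 3]{km}. Diophantine approximation is combined with lifting in
\cite{hm2}, \cite{paun2} and \cite{cl}. Finally, using a linear series, with a
weight less than $1$, to produce better sections is the idea behind the
$L^{2/m}$ extension theorem of Berndtsson--P\u aun \cite{bp}; see \cite{cp}
for recent arguments in that spirit. What we believe to be new is the proof of
Theorem \ref{threshold}, in which the threshold and the socle argument replace
Siu's induction.

\section{Base ideals and multiplier ideals}

In this section and the next, $Y$ is a smooth complex projective variety and
$T\subset Y$ is a smooth prime divisor. The letter $v$ always stands for a
valuation $\ord_F$, where $F$ is a prime divisor \emph{over $T$}. For a
$\QQ$-divisor $\Omega$ on $T$, its log-discrepancy is
$\ld(v;\Omega)=\ld(v;0)-v(\Omega)$. If $\Omega$ has simple normal crossings
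(SNC) support, then $\ld(v;\Omega)\ge0$ when all coefficients are at most $1$,
and $\ld(v;\Omega)>0$ when all are less than $1$ \cite[Corollary 2.31]{km}.

\subsection*{Restricted base ideals}
For a Cartier divisor $N$ on $Y$, let $\frb(N)\subseteq\OO_T$ be the base
ideal of the image of
$$H^0(Y,\OO_Y(N))\longrightarrow H^0(T,\OO_T(N)).$$
Its zero set is $T\cap\Bs|N|$, and $\frb(N)\cdot\frb(N')\subseteq\frb(N+N')$.
The following is an elementary case of the relation between $\BB_+$ and
restricted volumes found in \cite{elmnp2}.

\begin{lemma}\label{nonzero}
Let $P$ be a big Cartier divisor on $Y$. Suppose that $T\not\subseteq\Bs|P|$
and that the rational map $\phi$ defined by $|P|$ is generically finite on
$T$. Then for every very ample $H$ there is an integer $q\ge1$ with
$\frb(qP-H)\neq0$.
\end{lemma}

\begin{proof}
The hypotheses pass to multiples of $P$. As $P$ is big, we may therefore
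assume that it has a non-zero section $z$ vanishing on $T$. Take $H$ general
in its linear series, so that it is reduced and $z$ vanishes identically on
none of its components. The closure of $\phi(T)$ has dimension $\dim Y-1$ and
lies in the hyperplane $z=0$. The closure of the image of a component of $H$
is irreducible, has dimension at most $\dim Y-1$, and does not lie in this
hyperplane; so it does not contain $\phi(T)$. Hence some form, of degree $q$
say, vanishes on $\phi(H)$ but not on $\phi(T)$. It gives a section of $qP-H$
that is non-zero on $T$.
\end{proof}

\subsection*{Multiplier ideals}
Let $\Omega$ be an effective $\QQ$-divisor on $T$ with SNC support and
$[\Omega]=0$, let $\fra\subseteq\OO_T$ be a non-zero ideal sheaf, and let
$c\ge0$. The sections of the multiplier ideal $\JJ((T,\Omega);\fra^c)$ over an
open set $U$ are the regular functions $u$ such that
$$v(u)+\ld(v;\Omega)>c\cdot v(\fra)$$
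for every $v$ whose center meets $U$. It suffices to test the divisors on one
log-resolution (cf.\ \cite[\S9.2 and \S9.3.G]{positivity}). Thus this ideal is
coherent, and it equals $\OO_T$ for small $c$.

\begin{definition}
An irreducible closed subset $W\subset T$ of codimension $e\ge1$ is
\emph{critical} for $(T,\Omega)$ if it lies on $e$ components of $\Omega$, and
their coefficients $\omega_1,\dots,\omega_e$ satisfy $\sum(1-\omega_i)<1$.
\end{definition}

\begin{lemma}\label{socle}
If $\JJ((T,\Omega);\fra^c)\subseteq\fra$ for some $0\le c<1$, then every
irreducible component of the zero set $Z(\fra)$ is critical.
\end{lemma}

\begin{proof}
Suppose that a component $W$ is not critical, and let $R$ be the local ring of
$T$ at its generic point. Choose a regular system of parameters
$x_1,\dots,x_e$ of $R$ such that locally $\Omega=\sum\omega_i\cdot(x_i=0)$,
where we allow $\omega_i=0$. Then $\sum(1-\omega_i)\ge1$. The ring $R/\fra R$
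is Artinian and non-zero, so its socle is non-zero: there is a $u\in R$ with
$$u\notin\fra R\qquad\text{and}\qquad ux_1,\dots,ux_e\in\fra R.$$
Take a neighborhood $U$ of the generic point on which these relations and the
formula for $\Omega$ hold, and on which $x_1\cdots x_e$ defines a reduced SNC
divisor. If the center of $v$ meets $U$, then $\ld(v;0)\ge\sum v(x_i)$, and so
$$v(u)+\ld(v;\Omega)\ \ge\ v(u)+\sum(1-\omega_i)v(x_i)
\ \ge\ \min_i v(ux_i)\ \ge\ v(\fra).$$
The left-hand side is also positive. As $c<1$, it therefore exceeds
$c\cdot v(\fra)$. Thus $u$ is a section of $\JJ((T,\Omega);\fra^c)$ over $U$,
which contradicts $u\notin\fra R$.
\end{proof}

\section{Basic lifting}

We use Kawamata--Viehweg vanishing in the following form
\cite[Theorem 9.1.18]{positivity}. Let $Z$ be smooth and projective, $\Gamma$
a $\QQ$-divisor with SNC support and coefficients in $[0,1)$, and $D$ a
Cartier divisor with $D-K_Z-\Gamma$ big and nef. Then $H^1(Z,\OO_Z(D))=0$. It
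enters only through the next statement.

\begin{proposition}\label{lifting}
Let $C$ be a $\QQ$-divisor on $Y$ with $T\not\subset\Supp(C)$. Let $N$ and
finitely many $N_i$ be Cartier divisors with $\frb(N_i)\neq0$, and let
$c_i\ge0$ be rational numbers such that
$$N-(K_Y+T+C)-\sum c_iN_i$$
is big and nef. Suppose that $\sigma\in H^0(T,\OO_T(N))$ satisfies
$$\sum c_i\cdot v(\frb(N_i))<v(\sigma)+\ld(v;C_T)\qquad\text{for all }v.$$
Then $\sigma$ is the restriction of a rational section of $\OO_Y(N)$ with
poles only along the components of $C$ of negative coefficient. In particular,
if $C$ is effective, then $\sigma$ lifts to $H^0(Y,\OO_Y(N))$.
\end{proposition}

\begin{proof}
Let $g:Z\to Y$ be a log-resolution of $T+C$ and of the series $|N_i|$, and let
$T'$ be the proper transform of $T$. The fixed part $F_i$ of $g^*|N_i|$ does
not contain $T'$, the divisor $g^*N_i-F_i$ is free, and
$\frb(N_i)\cdot\OO_{T'}=\OO_{T'}(-F_i)$. Write
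$$K_Z+T'+\Theta=g^*(K_Y+T+C)+\sum c_iF_i,\qquad N'=g^*N-[\Theta].$$
Then
$$N'-T'-K_Z-\{\Theta\}
=g^*\Big(N-(K_Y+T+C)-\sum c_iN_i\Big)+\sum c_i(g^*N_i-F_i)$$
is big and nef. So $H^1(Z,\OO_Z(N'-T'))=0$, and every section of
$\OO_{T'}(N')$ lifts to $Z$.

Let $F$ be a prime divisor on $T'$, and $v=\ord_F$. By adjunction, the
coefficient of $F$ in $\Theta_{T'}$ is
$$1-\ld(v;C_T)+\sum c_i\cdot v(\frb(N_i))<1+v(\sigma).$$
Since $T'+\Theta$ has SNC support, $[\Theta]_{T'}=[\Theta_{T'}]$. Hence
$g^*\sigma$ is a regular section of $\OO_{T'}(N')$. A lift of it to $Z$ is a
rational section of $\OO_Y(N)$ which restricts to $\sigma$, and whose divisor
on $Y$ is at least $g_*[\Theta]\ge[C]$.
\end{proof}

\section{Extension theorems}

\subsection*{The threshold}
Let $T\subset Y$ be as above, $L$ a Cartier divisor and $H$ a very ample
divisor on $Y$, and $s$ a non-zero section of $\OO_T(L)$. For integers
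$l\ge1$ and $h\ge0$, consider the ideal sheaf
$$\fra(l,h):=\big(\frb(lL+hH):s^l\big)\subseteq\OO_T,$$
where $s$ is regarded locally as a function. It contains $\frb(lL+hH)$, and
\begin{equation}\label{order}
v(\frb(lL+hH))\le l\cdot v(s)+v(\fra(l,h))\qquad\text{for all }v.
\end{equation}
Call $(l,h)$ \emph{good} if $\fra(l,h)=\OO_T$. Good pairs exist, since $L+hH$
is free for $h\gg0$. We set
$$\tau(s):=\inf\{\,h/l \mid (l,h)\text{ is good}\,\}.$$

\begin{theorem}\label{threshold}
Suppose that $L\sim_{\QQ}d(K_Y+T+A+B)$, where $d$ is a positive integer, $A$
is a big and nef $\QQ$-divisor, and $B$ is an effective $\QQ$-divisor with
$[B]=0$ and $T\not\subset\Supp(B)$. Suppose also that:
\begin{itemize}
\item $T+B$ has SNC support;
\item $L$ is pseudo-effective;
\item for every rational $t>0$, no critical subset of $(T,B_T)$ lies in
$\BB(L+tH)$.
\end{itemize}
Then $\tau(s)=0$.
\end{theorem}

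\noindent
{\bf Outline.} We assume that $\tau(s)>0$. Step 1 shows that the infimum is
attained. Step 2 defines the ideal that prevents us from going below it, and
Step 3 shows that this ideal is trivial.

\begin{proof}
Assume that $\tau:=\tau(s)>0$.

\smallskip\noindent
\emph{Step 1.} We claim that
\begin{equation}\label{claim}
\text{if } h>\big(l-\tfrac1d\big)\tau, \text{ then every section in }
s^l\cdot H^0(T,\OO_T(hH)) \text{ lifts to } Y.
\end{equation}
In particular such a pair $(l,h)$ is good. To prove this, choose a good pair
$(l_0,h_0)$ with $h>(l-\frac1d)h_0/l_0$, and put $c=(l-\frac1d)/l_0$. Then
$$lL+hH-(K_Y+T+B)-c(l_0L+h_0H)\sim_{\QQ}A+(h-ch_0)H$$
is ample. For $u\in H^0(T,\OO_T(hH))$, inequality (\ref{order}) gives
$$c\cdot v(\frb(l_0L+h_0H))\le l\cdot v(s)<v(s^lu)+\ld(v;B_T).$$
So $s^lu$ lifts by Proposition \ref{lifting}.

If $\tau$ were irrational, we could find $l$ such that the fractional part of
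$l\tau$ lies in $(0,\tau/d)$. By (\ref{claim}) the pair $(l,[l\tau])$ would be
good, although $[l\tau]/l<\tau$. Hence $\tau=h/l$ for some positive integers
$l$ and $h$, which we now fix. Since $\tau>0$, (\ref{claim}) applies to this
pair as well.

\smallskip\noindent
\emph{Step 2.} Put $G=hH$ and $P=lL+G$, and for $q\ge1$ let
$$\fra_q:=\fra(ql,(q-1)h)=\big(\frb(qP-G):s^{ql}\big).$$
None of these ideals equals $\OO_T$, because $(q-1)h/(ql)<\tau$. By Step 1,
$s^l$ lies locally in $\frb(P)$, so $\fra_q\subseteq\fra_{q+1}$. The sequence
therefore stabilizes at an ideal $\fra\neq\OO_T$, which contains $\frb(qP-G)$
for all $q$.

The divisor $P$ is big, since $L$ is pseudo-effective. All sections in
$s^l\cdot H^0(T,\OO_T(G))$ lift, so $|P|$ maps $T$ birationally onto its
image. Lemma \ref{nonzero} gives $\frb(qP-G)\neq0$ for some $q$. Thus
$\fra\neq0$.

Let $W$ be critical for $(T,B_T)$. As $2P-G=2lL+hH$, the third hypothesis
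gives $j\ge1$ with $W\not\subseteq\Bs|j(2P-G)|$. Adding the free divisor
$(j-1)G$, we get $W\not\subseteq\Bs|2jP-G|$. Thus $Z(\fra)$ contains no
critical subset.

\smallskip\noindent
\emph{Step 3.} Put $\theta=\frac1{ld}$ and
$\JJ=\JJ((T,B_T);\fra^{1-\theta})$. We show that $\JJ\subseteq\fra$. Fix $q$
with $\fra_q=\fra$. By Serre's theorem there is an integer $r\ge q$ such that
$\JJ\otimes\OO_T((r-1)G)$ is globally generated. Let $u$ be a global section
of this sheaf, so that $s^{rl}u$ is a section of $\OO_T(rP-G)$.

Set $\lambda=r-\theta-(1-\theta)q$, and note that $\lambda\ge r-q\ge0$. Since
$K_Y+T+A+B\sim_{\QQ}\theta(P-G)$, we have
$$(rP-G)-(K_Y+T+B)-(1-\theta)(qP-G)-\lambda P\sim_{\QQ}A.$$
By (\ref{order}) and the definition of $\JJ$,
\begin{align*}
(1-\theta)\,v(\frb(qP-G))+\lambda\,v(\frb(P))
&\le (r-\theta)\,l\,v(s)+(1-\theta)\,v(\fra)\\
&< v(s^{rl}u)+\ld(v;B_T).
\end{align*}
So $s^{rl}u$ lifts by Proposition \ref{lifting}. As the sections $u$ generate,
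this gives $\JJ\subseteq\fra_r=\fra$.

By Lemma \ref{socle}, every component of $Z(\fra)$ is critical. But by Step 2,
$Z(\fra)$ is non-empty and contains no critical subset. This is a
contradiction.
\end{proof}

\subsection*{The general statement}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m\ge1$ and a non-zero section of $\OO_S(mM_S)$.

\smallskip\noindent
\emph{Step 1.} We put ourselves in the setting of Theorem \ref{threshold}. Let
$f:Y\to X$ be any log-resolution of $(X,S+\Delta)$, let $T$ be the proper
transform of $S$, and let $H$ be very ample on $Y$. Write
$$K_Y+T+B=f^*(K_X+S+\Delta)+E,$$
with $B$ and $E$ effective and without common components. Then $T+B+E$ has SNC
support, $T$ is not a component of $B+E$, and $E$ is exceptional. The plt
hypothesis and $[\Delta]=0$ give $[B]=0$.

Put $p=mk$ and $N=f^*(mM)$, and let $\sigma\in H^0(T,\OO_T(N))$ be the
pull-back of the given section. Choose $j\ge1$ with $jpE$ integral, and set
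$$d=jp,\qquad L=j(N+pE)\sim_{\QQ}d(K_Y+T+f^*A+B).$$
The divisor $L$ is pseudo-effective. Let $s\in H^0(T,\OO_T(L))$ be the product
of $\sigma^j$ and an equation of $jpE_T$, so that
\begin{equation}\label{vs}
v(s)=j\big(v(\sigma)+p\cdot v(E_T)\big)\qquad\text{for all }v.
\end{equation}

Let $W$ be critical for $(T,B_T)$, of codimension $e$ in $T$. It has
codimension $e+1$ in $Y$, and it lies on $T$ and on $e$ components of $B$,
with coefficients $b_1,\dots,b_e$ say. By the SNC condition it lies on no
other component of $B+E$. The exceptional divisor of the blow-up of $W$
therefore has log-discrepancy
$$(e+1)-1-\sum b_i=\sum(1-b_i)<1$$
with respect to $(X,S+\Delta)$. Its center $f(W)$ is contained in $S$ and has
smaller dimension. By hypothesis, $f(W)\not\subseteq\BB_-(M)$.

Given a rational $t>0$, choose an ample $\QQ$-divisor $H'$ on $X$ so small
that $tH-f^*H'$ is ample. Then
$$\BB(L+tH)\subseteq f^{-1}\big(\BB(jmM+H')\big)\cup\Supp(E),$$
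and $W$ lies in neither of the two closed sets on the right. So Theorem
\ref{threshold} applies, and $\tau(s)=0$.

\smallskip\noindent
\emph{Step 2.} We absorb the remaining small multiple of $H$ into $f^*A$.
Since $S\not\subseteq\BB_+(A)$, some Cartier multiple of $A$ is linearly
equivalent to a very ample divisor plus an effective divisor not containing
$S$. Its pull-back satisfies the hypotheses of Lemma \ref{nonzero}. Hence
there is a $q\ge1$ with $qA$ Cartier and $\frb(qf^*A-H)\neq0$. Fix a rational
$\epsilon\in(0,1/q]$ so small that
\begin{equation}\label{first}
\epsilon\cdot v(\frb(qf^*A-H))<\ld(v;B_T)\qquad\text{for all }v.
\end{equation}
As $\tau(s)=0$, there is a good pair $(l,h)$ such that $c:=\frac{p-1}{dl}$
satisfies $ch<\epsilon$. By (\ref{order}) and (\ref{vs}),
\begin{equation}\label{second}
c\cdot v(\frb(lL+hH))\le\tfrac{p-1}{d}\,v(s)\le v(\sigma)+p\cdot v(E_T)
\qquad\text{for all }v.
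\end{equation}
Put $C=B-pE$. Then $N-(K_Y+T+C)\sim_{\QQ}f^*A+\frac{p-1}{d}L$, so
$$N-(K_Y+T+C)-c(lL+hH)-\epsilon(qf^*A-H)
\sim_{\QQ}(1-\epsilon q)f^*A+(\epsilon-ch)H$$
is ample. Since $\ld(v;C_T)=\ld(v;B_T)+p\cdot v(E_T)$, the sum of
(\ref{first}) and (\ref{second}) is the inequality required in Proposition
\ref{lifting}.

Thus $\sigma$ is the restriction of a rational section of $f^*\OO_X(mM)$ with
poles only along $E$. As $E$ is exceptional and $X$ is normal, this is a
regular section of $\OO_X(mM)$. It agrees with the given section at the
generic point of $S$, and hence on all of $S$.
\end{proof}

\begin{remark}
The hypotheses on $M$ serve only Step 2 of the proof of Theorem
\ref{threshold}. Pseudo-effectivity gives $\fra\neq0$, and the condition on
$\BB_-(M)$ keeps the critical subsets out of $Z(\fra)$. Neither can be
omitted: see the ruled surface in \cite[\S5]{ep} for the first, and the
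blow-up of the plane in the introduction of \cite{hm2} for the second.
\end{remark}

\end{document}
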